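# A short proof of the sharp Ingleton bounds for positive definite matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boege and Bouthat determined the infimum of a one-parameter family of ratios of principal minors of $4\times4$ positive definite matrices. The first member of the family is the Ingleton ratio, with infimum $16/27$. We give a short proof of their full theorem, using Hadamard's inequality for a $2\times2$ matrix and one-variable calculus. The same proof handles a two-parameter family. As a consequence, the cone of absolutely bounded ratios is not semialgebraic over $\mathbb R$, which answers a question they left open.

## 1. Known results and what is new

Let $\mathrm{PD}_n$ be the set of real positive definite $n\times n$ matrices. For $\Sigma=(\sigma_{ij})\in\mathrm{PD}_n$, write $[K]$ for the principal minor with index set $K$. On $\mathrm{PD}_4$, define

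$$
\varphi=\frac{[13][14][23][24][34]}{[3][4][12][134][234]},
\qquad
G_i=\frac{[i3][i4][34]^2}{[3][4][i34]^2}\quad(i=1,2).
$$

Hall and Johnson [HJ] proved that the Ingleton ratio $\varphi$ is at least $1/4$, and conjectured that its infimum is $16/27$. Boege and Bouthat proved the conjecture as the case $k=0$ of the following theorem. The family in it comes from work of Gómez, Mejía and Montoya [GMM].

**Theorem A** (Boege–Bouthat [BB]). *For real $k\ge0$,*

$$
\inf_{\mathrm{PD}_4}\varphi\,(G_1G_2)^k=
\begin{cases}
\dfrac{(4k+4)^{4k+4}}{16(4k+3)^{4k+3}},&0\le k<k_*,\\[2mm]
1,&k\ge k_*,
\end{cases}
$$

*where $k_*\approx0.598$ is the unique positive root of $(4k+4)^{4k+4}=16(4k+3)^{4k+3}$. For $k=0$ the infimum is $16/27$ and is not attained.*

The proof in [BB, §§4.1–4.3] is the only earlier proof of the full theorem that I know. It passes through thirteen auxiliary statements. Signs are first removed by taking entrywise squares. The matrix is then symmetrized, which requires tracking the interval of admissible values of $\sigma_{12}$. The remaining three-variable problem is solved on two regions, with separate estimates at $k=0$ and $k=1/2$ and an interpolation between them.

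Sendov [S] gave another proof for $k=0$. It analyses critical points and boundary limits, and uses a Gröbner basis computation.

The main contribution of this paper is a much shorter, self-contained proof of Theorem A. Its new step is the estimate (4) below, which bounds $[12]$ by a product of one factor for the index $1$ and one for the index $2$. The problem then reduces to maximizing $u^p(1-cu)$ in a single variable $u$.

Because the two indices separate, $G_1$ and $G_2$ may carry different exponents. Put

$$
\psi(x)=\frac{(x+1)^{x+1}}{x^x},\qquad
C(p,q)=\frac{\psi(p)\psi(q)}{4\psi(p+q)}.
$$

**Theorem 1.** *Let $k,l\ge0$ be real, and put $p=2k+1$ and $q=2l+1$. Then*

$$
\inf_{\mathrm{PD}_4}\varphi\,G_1^kG_2^l=\min\{1,C(p,q)\}.
$$

*The infimum is attained if and only if $C(p,q)\ge1$.*

Theorem A is the case $k=l$. Indeed,

$$
C(p,p)=\frac{(2p+2)^{2p+2}}{16(2p+1)^{2p+1}}=\frac{\psi(4k+3)}{16}.
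$$

Since $(\log\psi)'(x)=\log(1+1/x)>0$ and $\psi(x)>x$, this quantity increases strictly from $16/27$ to $\infty$ as $k$ runs over $[0,\infty)$. It equals $1$ exactly at $k_*$.

To my knowledge, the case $k\ne l$ is new, and so is the following application. Let $\mathcal A_n$ be the cone of real exponent vectors $(\alpha_K)_{K\subseteq\{1,\dots,n\}}$ such that $\prod_K[K]^{\alpha_K}\ge1$ on $\mathrm{PD}_n$. Boege and Bouthat proved that, for $n\ge4$, this cone is neither polyhedral nor semialgebraic over $\mathbb Q$. They left open whether $\mathcal A_4$ is semialgebraic when transcendental coefficients are allowed [BB, §1]. The next result answers this question and implies both of those statements.

**Corollary 2.** *For $n\ge4$, the cone $\mathcal A_n$ is not semialgebraic over $\mathbb R$.*

Section 2 is the whole proof of Theorem 1. Section 3 proves Corollary 2 and is not needed for Theorem A.

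## 2. Proof of Theorem 1

Write $\Phi=\varphi\,G_1^kG_2^l$, $r=p+q$ and $C=C(p,q)$. By the symmetry between the indices $1$ and $2$, we may assume $p\le q$.

Let $\Sigma\in\mathrm{PD}_4$ be the Gram matrix of $v_1,\dots,v_4$. The ratios $\varphi,G_1,G_2$ do not change when some $v_j$ is multiplied by a nonzero scalar. So we may assume that the $v_j$ are unit vectors and that $f:=\sigma_{34}\ge0$. Put $s=(1-f)/2\in(0,\tfrac12]$. Then

$$
[34]=1-f^2=4s(1-s),
$$

and $e=(v_3+v_4)/(2\sqrt{1-s})$ is a unit vector.

### Step 1. Separating the indices 1 and 2

**Lemma.** *There are $u_1,u_2\in(0,1]$ such that, for every $t\in[s,1)$,*

$$
\frac1\Phi\le\frac{4(1-s)}{t}\cdot u_1^p\bigl(1-(1-t)u_1\bigr)\cdot u_2^q\bigl(1-(1-t)u_2\bigr).
\tag{1}
$$

*Proof.* For $i=1,2$, put

$$
b_i=\max\{\sigma_{i3}\sigma_{i4},0\},\qquad
y_i=1-\frac{b_i}{1-s},\qquad
w_i=1-b_i=s+(1-s)y_i.
$$

The squared distance from $v_i$ to the plane spanned by $v_3,v_4$ is $z_i=[i34]/[34]$. Its squared distance to the line $\mathbb Re$, which lies in that plane, is

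$$
d_i=1-\frac{(\sigma_{i3}+\sigma_{i4})^2}{4(1-s)}.
$$

Since $(\sigma_{i3}+\sigma_{i4})^2\ge4b_i$, we have

$$
0<z_i\le d_i\le y_i\le w_i.
\tag{2}
$$

Set $u_i=y_i/w_i\in(0,1]$.

Expanding the determinant gives $[i3][i4]=[i34]+(f-\sigma_{i3}\sigma_{i4})^2$. Since $f\ge0$ and $z_i\le y_i$,

$$
\frac{[i3][i4]}{z_i}
=1-f^2+\frac{(f-\sigma_{i3}\sigma_{i4})^2}{z_i}
\ \ge\ 1-f^2+\frac{(f-b_i)^2}{y_i}
=\frac{w_i^2}{y_i}.
\tag{3}
$$

The last equality follows from $(1-f^2)y_i=1-f^2-2(1-f)b_i$. Dividing (3) by $z_i\le y_i$ gives

$$
G_i=\frac{[i3][i4]}{z_i^2}\ge u_i^{-2}.
$$

It remains to bound $[12]$. Let $A$ be the Gram matrix of $v_1,v_2$, and let $B$ be the Gram matrix of their projections onto $e^\perp$. The diagonal of $B$ is $(d_1,d_2)$. The difference $A-B$ has rank at most one, so $\det(\lambda A+(1-\lambda)B)$ is affine in $\lambda$. For $0\le\lambda\le1$, Hadamard's inequality therefore gives

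$$
\lambda[12]\le\lambda\det A+(1-\lambda)\det B
=\det\bigl(\lambda A+(1-\lambda)B\bigr)
\le\prod_{i=1}^2\bigl(\lambda+(1-\lambda)d_i\bigr).
$$

Take $\lambda=s/t$, multiply by $t^2$, and use $d_i\le y_i$:

$$
st\,[12]\le\prod_{i=1}^2\bigl(s+(t-s)y_i\bigr)=\prod_{i=1}^2w_i\bigl(1-(1-t)u_i\bigr).
\tag{4}
$$

By (3) and (4),

$$
\frac1\varphi=[12][34]\prod_{i=1}^2\frac{z_i}{[i3][i4]}
\le\frac{4(1-s)}{t}\prod_{i=1}^2u_i\bigl(1-(1-t)u_i\bigr).
$$

Multiplying by $G_1^{-k}G_2^{-l}\le u_1^{p-1}u_2^{q-1}$ gives (1). $\square$

### Step 2. Choosing $t$

For $m\ge1$, the function $u\mapsto u^m(1-(1-t)u)$ on $[0,\infty)$ increases up to $u=\frac{m}{(m+1)(1-t)}$ and then decreases. Its maximum is $\frac1{\psi(m)(1-t)^m}$. Hence (1) gives

$$
\frac1\Phi\le\frac{4(1-s)}{\psi(p)\psi(q)\,t(1-t)^r}\qquad(s\le t<1).
\tag{5}
$$

Put $t_0=\frac1{r+1}$ and $t_1=\frac1{q+1}$. Then $t_0<t_1$, and

$$
t_0(1-t_0)^r=\frac1{\psi(r)},\qquad t_1(1-t_1)^q=\frac1{\psi(q)}.
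$$

We choose $t=\max\{s,t_0\}$.

**If $s\le t_0$,** then (5) reads $1/\Phi\le(1-s)/C<1/C$.

**If $s\ge t_1$,** then $u^q(1-(1-s)u)$ increases on $[0,1]$, so the last factor in (1) is at most $s$. The middle factor is at most $u_1(1-(1-s)u_1)\le\frac1{4(1-s)}$. Thus $1/\Phi\le1$.

**If $t_0<s<t_1$,** then (5) reads $1/\Phi\le F(s)$, where

$$
F(x)=\frac{4}{\psi(p)\psi(q)\,x(1-x)^{r-1}}.
$$

Since $\log F$ is convex, $F(s)\le\max\{F(t_0),F(t_1)\}$. Here $F(t_0)=(1-t_0)/C<1/C$, and

$$
F(t_1)=\frac{4(1+1/q)^{p-1}}{\psi(p)}\le\frac{4(1+1/p)^{p-1}}{\psi(p)}=\frac{4p}{(p+1)^2}\le1.
$$

So every $\Sigma\in\mathrm{PD}_4$ satisfies $\Phi\ge1$ or $\Phi>C$. This proves $\Phi\ge\min\{1,C\}$, with strict inequality when $C<1$.

### Step 3. Sharpness

The identity matrix gives $\Phi=1$. To approach $C$, take $a_1,a_2,\varepsilon>0$ and form the Gram matrix of

$$
v_1=(1,a_1\varepsilon,0),\quad v_2=(1,-a_2\varepsilon,0),\quad
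v_3=(1,0,\varepsilon),\quad v_4=(1,0,-\varepsilon).
$$

The minors that occur in $\Phi$ are

$$
[3]=[4]=1+\varepsilon^2,\qquad [12]=(a_1+a_2)^2\varepsilon^2,\qquad [34]=4\varepsilon^2,
$$

$$
[i3]=[i4]=(1+a_i^2)\varepsilon^2+a_i^2\varepsilon^4,\qquad [i34]=4a_i^2\varepsilon^4.
$$

The Gram matrix is singular, but these minors are all positive. Adding $\delta I$ and letting $\delta\downarrow0$ shows that its value of $\Phi$ is a limit of values on $\mathrm{PD}_4$. As $\varepsilon\to0$,

$$
\Phi\longrightarrow
\frac{(1+a_1^2)(1+a_2^2)}{4(a_1+a_2)^2}\,(1+a_1^{-2})^p\,(1+a_2^{-2})^q.
$$

Choose $a_1^2=(r+1)p/q$ and $a_2^2=(r+1)q/p$. Then

$$
1+a_1^2=\frac{r(p+1)}q,\qquad 1+a_2^2=\frac{r(q+1)}p,\qquad (a_1+a_2)^2=\frac{r^2(r+1)}{pq}.
$$

The limit is therefore

$$
\frac{(p+1)(q+1)}{4(r+1)}
\left(\frac{r(p+1)}{(r+1)p}\right)^{p}
\left(\frac{r(q+1)}{(r+1)q}\right)^{q}=C.
$$

This completes the proof of Theorem 1, and hence of Theorem A. $\blacksquare$

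**Credit.** The parameter $s$ and the idea of holding the product $\sigma_{i3}\sigma_{i4}$ fixed come from [BB, §§4.2–4.3], where an estimate like (3) is used for nonnegative entries. For $p=q$, the configuration in Step 3 has the same limiting shape as the extremal families in [BB] and [S]. Estimate (4) is what removes the need to construct a symmetrized matrix and prove it positive definite. Together with the truncation in $b_i$, it also removes the sign reduction.

## 3. Proof of Corollary 2

We use the following standard facts [BCR, Chapter 2].

- A set defined from semialgebraic sets by a first-order formula over the ordered field $\mathbb R$ is semialgebraic (Tarski–Seidenberg). In particular, the derivative of a differentiable semialgebraic function is semialgebraic.
- The graph of a semialgebraic function on an interval lies in the zero set of a nonzero polynomial.

These imply the following observation.

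$(*)$ *If $W$ is continuous on an interval and both $W$ and $\exp W$ are semialgebraic, then $W$ is constant.*

Otherwise $\exp$ would be semialgebraic on the range of $W$, a nondegenerate interval. A nontrivial polynomial identity $P(x,\exp x)=0$ would hold there, and hence on all of $\mathbb R$ by analyticity. This contradicts the growth of $\exp x$ as $x\to\infty$.

Now fix $p>1$. With $r=p+q$, the partial derivatives

$$
U=\partial_p\log C=\log\frac{(p+1)r}{p(r+1)},\qquad
V=\partial_q\log C=\log\frac{(q+1)r}{q(r+1)}
$$

are positive. Since $\psi(1)=4$ and $\psi(x)/x$ has a finite positive limit at infinity,

$$
C(p,1)=\frac{\psi(p)}{\psi(p+1)}<1,\qquad
\lim_{q\to\infty}C(p,q)=\frac{\psi(p)}4>1.
$$

So there is a unique $g(p)>1$ with $C(p,g(p))=1$. From now on, regard $U$ and $V$ as functions of $p$ by setting $q=g(p)$. By the implicit function theorem, $g$ is smooth and

$$
U+g'V=0.
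\tag{6}
$$

Thus $g$ is strictly decreasing and bounded below on $(1,\infty)$, so it is not affine. Choose an open interval $J$ on which $g''$ does not vanish.

Suppose that $\mathcal A_n$ is semialgebraic for some $n\ge4$. The exponent vector of $\varphi\,G_1^kG_2^l$ is an affine function of $(p,q)$. Every matrix in $\mathrm{PD}_4$ is the leading block of a matrix in $\mathrm{PD}_n$. By Theorem 1, for $p,q>1$ this exponent vector therefore lies in $\mathcal A_n$ exactly when $q\ge g(p)$. Hence $g$ is semialgebraic, and so are $g'$ and $g''$.

The functions $\exp U$ and $\exp V$ are rational in $p$ and $g(p)$. So they are semialgebraic, as are their logarithmic derivatives $U'$ and $V'$. On $J$, equation (6) and its derivative give

$$
V=-\frac{U'+g'V'}{g''},\qquad U=-g'V.
$$

Thus $U$ and $V$ are semialgebraic on $J$. By $(*)$ both are constant there. Then $g'=-U/V$ is constant on $J$, contradicting $g''\ne0$. $\blacksquare$

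## References

[BB] T. Boege and L. Bouthat, *Sharp inequalities for products of principal minors of positive definite matrices*, arXiv:2606.23632 (2026).

[BCR] J. Bochnak, M. Coste and M.-F. Roy, *Real Algebraic Geometry*, Springer, 1998.

[GMM] A. Gómez, C. Mejía and J. A. Montoya, *Defining the almost-entropic regions by algebraic inequalities*, International Journal of Information and Coding Theory 4 (2017).

[HJ] H. T. Hall and C. R. Johnson, *Bounded ratios of products of principal minors of positive definite matrices*, arXiv:0806.2645 (2008).

[S] H. Sendov, *A bounded determinantal ratio for positive definite matrices*, arXiv:2607.27216 (2026).
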